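\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black, citecolor=black}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\len}{length}

\numberwithin{equation}{subsection}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
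\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\bir}{\dashrightarrow}

\title{\large B\MakeLowercase{oundedness of normalised graphs of rational maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkar asked when a bound on the fibre degrees of the normalised graph of a rational map
implies boundedness of the graph over the source, or gives a bounded relatively very ample
multiple of its polarisation.

We show that both hold, in every dimension and with polynomial bounds, for maps with isolated
base points on varieties with rational singularities, provided the pullback of a hyperplane is
Cartier. None of these three hypotheses can be removed.

For maps with a curve of base points we prove the same bounds in terms of the multiplicity of
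the base ideal on a general hyperplane section. This covers every rational map from a smooth
threefold to a projective space. For a surface of base points the corresponding statement is
false, even for complete intersection base ideals on an affine space.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Introduction}

The ground field $k$ is algebraically closed. Theorems \ref{t-fixed-germ} and \ref{t-local}
hold in every characteristic. In the other theorems the characteristic is zero.

\vspace{0.5cm}
{\textbf{\sffamily{Motivation and overview.}}}
Let $f\colon X\bir \PP^N$ be a rational map from a normal variety of dimension $d\ge 2$. Let
$Y\to X$ be the normalisation of its graph, and let $L$ be the pullback of $\cO_{\PP^N}(1)$ to
$Y$. Following Birkar \cite{B}, we say that $f$ is \emph{singular} at the points where it is not
defined, and we measure the singularity at a closed point $x$ by the \emph{fibre degree}
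$$
\delta_x(f)=\deg_L Y_x,
$$
where $Y_x$ is the scheme-theoretic fibre. The line bundle $L$ is ample over $X$. In
\cite[\S 11]{B} Birkar asks when boundedness of the fibre degrees implies boundedness of the
relative geometry of $Y\to X$, or relative very ampleness of a bounded power of $L$. This question
is the subject of the present paper.

Suppose that the pullback $f^*H$ of a hyperplane is Cartier at $x$, as is always the case when
$X$ is smooth. Then $f$ has a base ideal $I\subset \cO_{X,x}$, and near $x$ the variety $Y$ is the
normalised blowup of $I$. So the question concerns the generators of the algebra
$\bigoplus_n \overline{I^n}$, where the bar denotes integral closure.

On a smooth surface $L$ itself is very ample over $X$, by Zariski's theory of complete ideals,
and Lipman \cite{Lip} extended this to rational surface singularities. In dimension three no fixed
power of $L$ works for all maps (Remark \ref{r-linear}). Polini, Ulrich, Vasconcelos and Villarreal
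\cite{PUVV} studied the degrees of the generators of $\bigoplus_n \overline{I^n}$ and bounded them under
additional hypotheses, such as the Cohen--Macaulay property of this algebra. The number of steps
needed to normalise a Rees algebra is bounded in \cite{PUV} in terms of the multiplicity $e(I)$. There are
general bounds for the regularity of associated graded rings of ideals \cite{RTV}\cite{Linh} and
of filtrations \cite{DH}. These also involve $e(I)$, and the bounds for filtrations take the degree
of generation as an input.

The fibre degree is a much weaker invariant than $e(I)$. At a smooth point, the ideals of finite
colength with bounded $e(I)$ contain a fixed power of the maximal ideal, so they depend on finitely many
parameters. The maps $(x_1:\dots:x_{d-1}:x_d^{\,l})$, on the other hand, have fibre degree one for
every $l$. Thus maps of bounded fibre degree do not form a bounded family, and neither do their graphs.

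We show that the answer is governed by the dimension of the singular locus of $f$. Assume for the
moment that $X$ is smooth. If this dimension is zero, the fibre degree controls the graph over $X$
(Theorem \ref{t-isolated}). If it is one, the fibre degree does not (Theorem \ref{t-hypotheses}),
but the multiplicity of $I$ on a general hyperplane section does (Theorem \ref{t-curves}). If it
is two, then bounds on both the fibre degrees and the multiplicities are insufficient (Theorem
\ref{t-surfaces}).

For the positive results we cut by a general function $t$ vanishing at $x$, and we compare the
divisor of $t$ on $Y$ with an ordinary blowup of the hypersurface $t=0$. The latter is controlled
by \cite{Linh}. The two differ by two sheaves supported over $x$. One comes from the exceptional
divisors and the other from normalisation. We do not know the Hilbert polynomial of either sheaf
in advance, but a length identity determines the sum of the two polynomials. We show that both
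sheaves have few sections in negative degree, and then an argument of Mumford \cite{Mum} and Kleiman
\cite{Kl} bounds the regularity of their direct sum. For ideals of finite colength, the length
identity comes from a computation familiar in the theory of $\m$-full ideals \cite{W}; see
also \cite{DS}.

\vspace{0.5cm}
{\textbf{\sffamily{Maps with isolated singular points.}}}
We first make precise what boundedness over $X$ will mean.

\begin{defn}\label{d-bounded}
Let $m\in\N$, let $R=\cO_{X,x}$, and let $Y_R=Y\times_X\Spec R$. We say that the normalised graph
of $f$ is \emph{$m$-bounded over $x$} if
\begin{itemize}
\item $L^n$ is very ample over $R$ for every $n\ge m$,
\item $H^i(Y_R,L^n)=0$ for every $i>0$ and $n\ge m$, and
\item the graded $R$-algebra $\bigoplus_{n\ge 0}H^0(Y_R,L^n)$ has a presentation with at most $m$
generators, in which all generators and relations have degree at most $m$.
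\end{itemize}
\end{defn}

Tensoring the presentation with $k$ shows that, for fixed $m$, the polarised schemes
$(Y_x,L|_{Y_x})$ lie in a bounded family. In particular they have only finitely many Hilbert polynomials.

\begin{thm}\label{t-isolated}
For each $d\ge 2$ there is $C\in\N$, depending only on $d$, with the following property. Suppose that
\begin{itemize}
\item $X$ is a variety of dimension $d$ with rational singularities,
\item $x$ is an isolated singular point of $f\colon X\bir\PP^N$, and
\item $f^*H$ is Cartier at $x$.
\end{itemize}
Then the normalised graph of $f$ is $(2\delta_x(f))^C$-bounded over $x$.
\end{thm}

The bound does not depend on $X$ or $N$, and nothing is assumed about the singularities of $Y$. The
theorem applies to klt varieties. If only $rf^*H$ is Cartier, one can apply it to the composition of
$f$ with the $r$-th Veronese embedding, which replaces $L$ by $L^r$ and $\delta_x(f)$ by
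$r^{d-1}\delta_x(f)$.

\vspace{0.5cm}
{\textbf{\sffamily{Maps singular along a curve.}}}
Suppose that $f$ is singular at $x$, that $f^*H$ is Cartier at $x$, and that the singular locus of
$f$ has dimension at most one there. Let $T$ be a general hyperplane section of $X$ through $x$,
and define
$$
\mu_x(f)=e(I\cO_{T,x}).
$$
If $x$ is an isolated singular point, then $\mu_x(f)=\delta_x(f)$; see \eqref{e-leading}. On a
smooth threefold, $\mu_x(f)$ is the multiplicity at $x$ of the intersection of two general
hyperplane pullbacks.

\begin{thm}\label{t-curves}
For each $d\ge 2$ there is $C\in\N$, depending only on $d$, with the following property. Suppose that
\begin{itemize}
\item $X$ is a normal Cohen--Macaulay variety of dimension $d$ with Du Bois singularities, for
example a variety with rational singularities,
\item $f\colon X\bir\PP^N$ is singular at $x$, and its singular locus has dimension at most one
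at $x$, and
\item $f^*H$ is Cartier at $x$.
\end{itemize}
Put $m=(2\mu_x(f))^C$. Then the normalised graph of $f$ is $m$-bounded over $x$. Moreover,
$$
\overline{I^{n+1}}=Q\,\overline{I^n}
$$
for every $n\ge m$ and every reduction $Q$ of the base ideal $I$.
\end{thm}

The hypotheses hold at every singular point of every rational map from a smooth threefold to
$\PP^N$. In algebraic terms, the theorem bounds the normal reduction number of $I$. When $I$ has
finite colength, the bound uses only the mixed multiplicity $e(\m_x^{[1]},I^{[d-1]})=\mu_x(f)$ and
not $e(I)$.

If the source is fixed, its singularities can be arbitrary.

\begin{thm}\label{t-fixed-germ}
For each $d\ge 2$ there is $C\in\N$, depending only on $d$, with the following property. Let $x$
be a closed point of a normal variety $X$ of dimension $d$, in any characteristic. Then there is
$b\in\N$, depending only on $x\in X$, such that the conclusions of Theorem \ref{t-curves} hold with
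$$
m=(b+\mu_x(f))^C
$$
for every $f$ satisfying the last two hypotheses of that theorem.
\end{thm}

\vspace{0.5cm}
{\textbf{\sffamily{Failure of boundedness.}}}
Each of the three hypotheses of Theorem \ref{t-isolated} is needed.

\begin{thm}\label{t-hypotheses}
Let $g\in\N$. In each of the following situations there are a map $f\colon X\bir\PP^N$ and a
point $x$ such that $\delta_y(f)\le 2$ for every closed point $y\in X$, while $L^n$ is not very
ample over $x$ for any $1\le n\le g$:
\begin{enumerate}
\item $X=\A^3$ and the singular locus of $f$ is a curve;
\item $X$ is a normal surface in $\A^3$, $f$ is singular only at $x$, and $f^*H$ is Cartier;
\item $X$ is a threefold with an isolated rational singularity and $f$ is singular only at $x$.
\end{enumerate}
\end{thm}

Finally, Theorem \ref{t-curves} does not extend to singular loci of dimension two.

\begin{thm}\label{t-surfaces}
There are a plane $\Pi\subset\A^8$ through the origin and maps $f_n\colon\A^8\bir\PP^5$, for
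$n\in\N$, such that
\begin{itemize}
\item the singular locus of $f_n$ is $\Pi$,
\item the base scheme of $f_n$ is a complete intersection, and a linear projection makes it finite
and flat of degree $864$ over $\Pi$,
\item $\delta_y(f_n)\le 6912$ for every closed point $y\in\A^8$, and
\item $L^j$ is not very ample over the origin for any $1\le j<n$.
\end{itemize}
\end{thm}

We do not know the best exponent $C$, nor the smallest dimension in which examples as in Theorem
\ref{t-surfaces} exist. We also leave open whether Theorem \ref{t-fixed-germ} has an analogue for
maps on a fixed germ for which $f^*H$ is not $\Q$-Cartier.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Preliminaries}

In Sections 2--4, $(R,\m,\kappa)$ denotes the local ring of a normal variety over $k$ at a point
which need not be closed, and $d=\dim R\ge 2$. A \emph{general} element of an ideal is a general
$k$-linear combination of its generators. We write $e(J,M)$ for the Hilbert--Samuel multiplicity of a
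module $M$, computed in the dimension of $M$. We omit $J$ when it is the maximal ideal, and we omit $M$ when
it is the ring.

\subsection{Normalised blowups}\label{ss-blowups}
We refer to \cite{HS} for integral closures, reductions and Rees valuations. Let $I$ be a non-zero
proper ideal of $R$. Put
$$
A=\bigoplus_{n\ge 0}\overline{I^n},\qquad Y=\Proj A,\qquad L=I\cO_Y.
$$
Then $Y$ is normal and $H^0(Y,L^n)=A_n$ for $n\ge 0$. Since $\kappa$ is infinite, every reduction of
$I$ contains a reduction $Q=(f_1,\dots,f_d)$ with $d$ generators. Letting $X_i$ act as
$f_i\in A_1$ makes $A$ a finite graded module over $S=R[X_1,\dots,X_d]$. This gives a finite morphism
$$
q\colon Y\to \PP^{d-1}_R\qquad\text{with}\qquad q^*\cO(1)=L.
$$
We write $\cA=q_*\cO_Y$, and we identify coherent sheaves on $Y$ with their direct images under $q$.

Let $E_1,\dots,E_l$ be the prime divisors of $Y$ contained in the closed fibre; there may be none.
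Let $v_i$ be the order of vanishing along $E_i$. Each $E_i$ is finite over $\PP^{d-1}_\kappa$, of
some degree $d_i\ge 1$. If $I$ is $\m$-primary, then the closed fibre is supported on
$\bigcup E_i$, its degree is $\sum d_iv_i(\m)$, and
\begin{equation}\label{e-rees}
e(I)=\sum d_iv_i(I).
\end{equation}
Formula \eqref{e-rees}, with the sum over the Rees valuations and with positive integers $d_i$,
holds for every local domain of positive dimension essentially of finite type over $k$.

\subsection{Brian\c{c}on--Skoda exponents}\label{ss-BS}
We call $b$ a \emph{Brian\c{c}on--Skoda exponent} of $R$ if
$$
\overline{J^{\,n+b}}\subset J^n
$$
for every ideal $J$ and every $n\ge 1$. It is then also a Brian\c{c}on--Skoda exponent of every
localisation of $R$. We use three results.
\begin{itemize}
\item Every $R$ as above has a Brian\c{c}on--Skoda exponent \cite{Hun}.
\item If $R$ has rational singularities, one can take $b=d-1$ \cite{LT}.
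\item If $R$ is Du Bois, one can take $b=d$. Indeed, $\overline{J^{\,n+l}}\subset J^n$ when $J$ has
$l$ generators \cite{MMRS}, and this can be applied to a reduction with $d$ generators.
\end{itemize}

\subsection{Homological degree}\label{ss-hdeg}
Let $R'$ be a local ring with infinite residue field which is a quotient of a regular local ring
$P$, and let $J\subset R'$ be a proper ideal of finite colength. For a finite $R'$-module $M$ of dimension $s$, put
$K^i(M)=\Ext_P^{\dim P-i}(M,P)$; this module has dimension at most $i$. The \emph{homological degree} of
Vasconcelos \cite{V} is defined by $\hdeg(J,M)=\len M$ when $s\le 0$, and by
$$
\hdeg(J,M)=e(J,M)+\sum_{i=0}^{s-1}\binom{s-1}{i}\hdeg(J,K^i(M))
$$
when $s>0$. We omit $J$ when it is the maximal ideal. If $M$ is Cohen--Macaulay, then
$\hdeg M=e(M)$. We need the following facts.

(1) If $M$ has positive depth and $t$ is a general element of the maximal ideal, then
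$\hdeg(M/tM)\le\hdeg M$ \cite{V}.

(2) Let $s=\dim R'\ge 1$ and $D=\hdeg(J,R')$. Then $\len(R'/J)\le D$, and the
Castelnuovo--Mumford regularity of the associated graded ring satisfies
$$
\reg\gr_J(R')<(2D)^{3(s-1)!}.
$$
This is a weak form of the bound of Linh \cite{Linh}, which extends \cite{RTV}; see also \cite{DH}.

\begin{lem}\label{l-section}
Let $0\ne t\in\m$, let $R'=R/tR$, and assume that $\hdeg R'\le b$. Let $J\subset R'$ be a proper ideal
of finite colength with $e(J)=\mu$. Put $\rho=(2b\mu^d)^{3\cdot d!}$. Then $\len(R'/J)\le\rho$ and
$\reg\gr_J(R')<\rho$.
\end{lem}
\begin{proof}
The ring $R'$ is equidimensional. So for each minimal prime $\p$ of $R'$ we have
$e(J,R'/\p)\le\mu$. By \eqref{e-rees}, every Rees valuation $v$ of $J$ on $R'/\p$ satisfies
$v(J)\le\mu\le v(\m^\mu)$. Hence $\m^\mu R'\subset\overline J$, and so $e(J,M)\le\mu^d e(M)$ for every
finite $R'$-module $M$. The recursive definition now gives $\hdeg(J,R')\le\mu^db$, and we apply
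\ref{ss-hdeg}(2).
\end{proof}

\subsection{Controlled rings}
We say that $R$ is \emph{$b$-controlled} if $b$ is a Brian\c{c}on--Skoda exponent of $R$ and
$\hdeg R_\p\le b$ for every prime $\p$ of $R$. This property passes to localisations.

\begin{lem}\label{l-controlled}
Every $R$ is $b$-controlled for some $b\in\N$. If $R$ is Cohen--Macaulay and Du Bois, then it is
$\max\{d,e(R)\}$-controlled.
\end{lem}
\begin{proof}
By \ref{ss-BS}, only the homological degrees need to be bounded. We use the fact that the multiplicity of
an excellent local domain does not increase under localisation. In the Cohen--Macaulay case this
gives $\hdeg R_\p=e(R_\p)\le e(R)$.

In general, write $R$ as a quotient of a regular local ring $P$. Consider the finitely many
modules obtained from $R$ by applying functors $\Ext^i_P(-,P)$ at most $d$ times. The number $\hdeg R_\p$
is a linear combination of the multiplicities of their localisations at $\p$, with coefficients
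bounded in terms of $d$. A prime filtration shows that the multiplicities of the localisations of
a fixed finite module are bounded.
\end{proof}

\subsection{Regularity}\label{ss-regularity}
A coherent sheaf $\cF$ on $\PP^r_R$ is \emph{$m$-regular} if $H^i(\cF(m-i))=0$ for all $i>0$. It is
then $n$-regular for every $n\ge m$, and for such $n$ the module $H^0(\cF(n+1))$ is spanned by the
products of linear forms with elements of $H^0(\cF(n))$. As over a field, this follows from the
Koszul complex of the coordinates.

\begin{lem}\label{l-presentation}
In the setting of \ref{ss-blowups}, assume that $\cA$ is $m$-regular, where $m\ge 1$. Then
\begin{enumerate}
\item for every $n\ge m$ we have $A_{n+1}=QA_n$, and $L^n$ is very ample over $R$;
\item the $R$-algebra $A$ is generated by $f_1,\dots,f_d$ together with any $R$-module generators of
$A_1,\dots,A_m$, and the relations among these are generated in degree at most $2m$.
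\end{enumerate}
\end{lem}
\begin{proof}
Let $V=S_1$. The Koszul complex
$$
\cdots\to{\textstyle\bigwedge^2}V\otimes\cA(n-2)\to V\otimes\cA(n-1)\to\cA(n)\to 0
$$
is exact. After taking global sections, it remains exact at $\cA(n)$ if $n\ge m+1$, and at
$V\otimes\cA(n-1)$ if $n\ge m+2$, because $\cA$ is $m$-regular. The first statement says that
$A_{n+1}=QA_n$ for $n\ge m$. For such $n$ the algebra $\bigoplus_jA_{jn}$ is therefore generated by
$A_n$, which proves (1).

The second statement says that $\Tor_1^S(A,R)$ vanishes in degrees greater than $m+1$. Let $y_\alpha$
run through $1$ and the chosen generators of $A_1,\dots,A_m$. Then the $y_\alpha$ generate the
$S$-module $A$, and their module of relations is generated in degree at most $m+1$. We obtain a
presentation of the algebra $A$ by adding, for each pair $\alpha,\beta$, one relation expressing
$y_\alpha y_\beta$ as an $S$-linear combination of the $y_\gamma$. These relations have degree at most $2m$.
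\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Sheaves supported on the closed fibre}

In this section $r=d-1$. Unless they are sheaves on $Y$, all sheaves are coherent sheaves on
$\PP^r_R$ killed by a power of $\m$. Their cohomology modules have finite length, and $h^i$ and $\chi$
are defined using length.

\subsection{The type of a sheaf}
Given linear forms $h_1,\dots,h_r$, write
$$
\cF_j=\cF/(h_1,\dots,h_j)\cF,\qquad 0\le j\le r.
$$
We always take $h_1$ general, then $h_2$ general once $h_1$ is chosen, and so on. In particular
$h_{j+1}$ avoids the associated points of $\cF_j$, so that the sequence
\begin{equation}\label{e-restriction}
0\to\cF_j(-1)\to\cF_j\to\cF_{j+1}\to 0
\end{equation}
is exact. We say that $\cF$ is \emph{of type $b$} if $h^0(\cF_j(-1))\le b$ for $0\le j\le r$. This is a
variant of Kleiman's notion of a $(b)$-sheaf \cite{Kl}.

\begin{lem}\label{l-type}
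A subsheaf of a sheaf of type $b$ is of type $b$. An extension of sheaves of types $b$ and $b'$ is
of type $b+b'$. If $\cF$ is $\rho$-regular with $\rho\ge 0$, then $\cF(-i)$ is of type
$h^0(\cF(\rho))$ for every $i\ge 0$.
\end{lem}
\begin{proof}
A given short exact sequence stays exact after restriction to a general hyperplane. This proves the
first two claims. For the third, \eqref{e-restriction} shows inductively that each $\cF_j$ is
$\rho$-regular and that $H^0(\cF(\rho))\to H^0(\cF_j(\rho))$ is surjective. Multiplication by a power of
a general linear form embeds $\cF_j(-i-1)$ in $\cF_j(\rho)$.
\end{proof}

The next lemma is the argument of Mumford \cite[Lecture 14]{Mum} and Kleiman \cite{Kl}. We include
the proof because we work over a local ring and need a polynomial bound.

\begin{lem}\label{l-mumford}
For each $a\in\N$ there is $C\in\N$, depending only on $a$ and $r$, with the following property.
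Let $b\ge 2$ be an integer and let $\cF$ be a sheaf of type $b$ such that $|\chi(\cF(n))|\le n^a$ for
every $n\ge b$. Then $\cF$ is $b^C$-regular.
\end{lem}
\begin{proof}
By \eqref{e-restriction}, the polynomial $\chi(\cF_j(n))$ is the $j$-th difference of $\chi(\cF(n))$. So
$$
|\chi(\cF_j(n))|\le 2^rn^a\qquad\text{for } n\ge b+r.
$$
The sheaf $\cF_r$ has finite support, so $h^0(\cF_r(n))\le b$ for all $n$. For $j<r$ we have
$h^0(\cF_j(n))\le b+\sum_{i=0}^nh^0(\cF_{j+1}(i))$. Descending induction on $j$ gives
$$
h^0(\cF_j(n))\le b(n+2)^{r-j}\qquad\text{for } n\ge 0.
$$

Clearly $\cF_r$ is $(b+r)$-regular. Assume that $\cF_{j+1}$ is $m$-regular, with $m\ge b+r$. For
$i\ge 2$ and $n\ge m-i$, the map $H^i(\cF_j(n))\to H^i(\cF_j(n+1))$ is injective. So these modules are zero,
by Serre vanishing. It follows that
$$
h^1(\cF_j(m))=h^0(\cF_j(m))-\chi(\cF_j(m))\le u:=b(m+2)^r+2^rm^a.
$$
For $n\ge m$ there is an exact sequence
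$$
H^0(\cF_j(n+1))\to H^0(\cF_{j+1}(n+1))\to H^1(\cF_j(n))\to H^1(\cF_j(n+1))\to 0.
$$
If the first map is surjective for some $n\ge m$, then it is surjective for all larger $n$, by
\ref{ss-regularity}. In that case $h^1(\cF_j(n))$ is constant from there on, hence zero. Thus
$h^1(\cF_j(n))$ decreases strictly until it vanishes, and $\cF_j$ is $(m+u+1)$-regular.

Since $m\ge b\ge 2$, the number $m+u+1$ is at most a power of $m$ whose exponent depends only on $a$
and $r$. After $r$ steps we reach $\cF_0=\cF$.
\end{proof}

\subsection{The exceptional part of a principal divisor}
We now bound the type of the sheaf which records the exceptional part of $\Div(t)$. The
normality of $Y$ is essential here.

\begin{prop}\label{p-exceptional}
In the setting of \ref{ss-blowups}, let $0\ne t\in\m$, and let $\cG\subset\cO_Y/t\cO_Y$ be the
subsheaf of sections supported on the closed fibre. Put $\delta=\sum d_iv_i(t)$. Then $\cG$ is of type
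$\delta$, and
$$
\chi(\cG(n))=\delta\, n^r/r!+O(n^{r-1}).
$$
\end{prop}
\begin{proof}
\emph{Step 1.}
We start by filtering $\cG$. Put $e_i=v_i(t)$ and $E=\sum e_iE_i$, and write $\Div(t)=E+T$ on $Y$. The
sheaf $\cO_Y(-T)/t\cO_Y$ is supported on the closed fibre. The associated points of
$\cO_Y/\cO_Y(-T)$ are the generic points of $T$, which are not in the closed fibre. Hence
$$
\cG=\cO_Y(-T)/t\cO_Y\simeq\cO_Y(E)/\cO_Y.
$$
This sheaf has length $e_i$ at the generic point of $E_i$, which gives the formula for $\chi(\cG(n))$.

For a real number $s\in[0,1]$ let $\cF^s=\cO_Y(\lfloor sE\rfloor)$. These sheaves increase from
$\cO_Y$ to $\cO_Y(E)$, and they jump at finitely many rational numbers $s\in(0,1]$. Fix such an $s$.
The preceding member of the filtration consists of the local sections $\phi$ of $\cF^s$ with
$v_i(\phi)>-se_i$ for all $i$. So the successive quotient at $s$ is a subsheaf of
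$$
\bigoplus_{i\,:\,se_i\in\Z}\cM^s_i,\qquad\text{where}\quad
\cM^s_i=\cF^s/\{\phi\in\cF^s\mid v_i(\phi)>-se_i\}.
$$
Each $\cM^s_i$ is a torsion-free $\cO_{E_i}$-module of rank one. For a given $i$ there are exactly $e_i$
numbers $s\in(0,1]$ with $se_i\in\Z$. By Lemma \ref{l-type}, it therefore suffices to show that
$\cM=\cM^s_i$ is of type $d_i$.\\

\emph{Step 2.}
Choose $c\in\N$ with $cs\in\Z$. If $\phi_1,\dots,\phi_c$ are local sections of $\cF^s$, then
$t^{cs}\phi_1\cdots\phi_c$ has no poles, so it is a regular function on the normal scheme $Y$. It
vanishes along $E_i$ exactly when one of the factors $\phi_j$ has $v_i(\phi_j)>-se_i$. We obtain a homomorphism
\begin{equation}\label{e-power}
\cM^{\otimes c}\to\cO_{E_i}
\end{equation}
which is an isomorphism at the generic point of $E_i$.\\

\emph{Step 3.}
We now restrict to linear subspaces. The sheaf $\cM_r$ is the fibre of $q_*\cM$ at a general point,
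so it has length $d_i$. Let $j<r$. We claim that $H^0(\cM_j(-1))=0$.

Let $\Lambda$ be the affine space over $\kappa$ parametrising $j$-tuples of linear forms, and let
$Z\subset E_i\times\Lambda$ be the scheme defined by the universal tuple. Then $Z$ is a vector bundle
over $E_i$. So the generic fibre $Z_\eta$ of $Z\to\Lambda$ is integral and flat over $E_i$. It is
projective over $\kappa(\eta)$, of dimension $r-j\ge 1$, and $L$ is ample on it. The pullback of $\cM$
to $Z_\eta$ is torsion-free of rank one. By \eqref{e-power}, the $c$-th power of a non-zero section of
$\cM\otimes L^{-1}$ on $Z_\eta$ would give a non-zero section of $L^{-c}$, which is impossible. By generic
flatness and semicontinuity, the same vanishing holds over a dense open subset of $\Lambda$. This proves the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Boundedness of normalised graphs}

Theorems \ref{t-isolated}, \ref{t-curves} and \ref{t-fixed-germ} all follow from one local
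statement. We allow non-closed points in it because its proof passes to the generic points of the
base curve.

\subsection{Regularity of normalised blowups}
We keep the notation of \ref{ss-blowups}.

\begin{thm}\label{t-local}
For each $d\ge 2$ there is $C\in\N$, depending only on $d$, with the following property. Suppose that
\begin{itemize}
\item $R$ has dimension $d$ and is $b$-controlled,
\item $I$ is a proper ideal of height at least two with $\dim R/I\le 1$,
\item $0\ne t\in\m$, the ideal $I+tR$ is $\m$-primary, and $\hdeg(R/tR)\le b$, and
\item $\mu=e(I,R/tR)$.
\end{itemize}
Put $m=(b+\mu)^C$. Then $\cA$ is $m$-regular, and for every $n\ge 1$ the ideal $\overline{I^n}$ is
generated by at most $mn^d$ elements.
\end{thm}
\begin{proof}
We call a number \emph{bounded} if it is at most $(b+\mu)^{C'}$ for some $C'$ depending only on $d$.
We prove the theorem first for $\m$-primary $I$ in all dimensions, and then in general. The two cases
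differ only in Step 4, where the second case uses the first.\\

\emph{Step 1.}
We decompose $A/tA$. Let $R'=R/tR$. Since $R$ is normal of dimension at least two, $R'$ has no
$\m$-torsion. Define graded $S$-modules by
$$
G_n=(\overline{I^n}:t)/\overline{I^n},\qquad
B_n=Q^nR',\qquad
U_n=\overline{I^n}R'/Q^nR'.
$$
Multiplication by $t$ identifies $G_n$ with the kernel of $A_n/tA_n\to R'$. So $A/tA$ has a filtration
whose quotients are $G$, $B$ and $U$. In particular these are finite $S$-modules. We denote the
associated sheaves on $\PP^{d-1}_R$ by $\cG$, $\cB$ and $\cU$.

Since $I+tR$ is $\m$-primary, the map $A_n/tA_n\to R'$ is an isomorphism away from $\m$. Hence $G$ is
the $\m$-torsion submodule of $A/tA$, and $\cG$ is the sheaf of Proposition \ref{p-exceptional}. The
modules $G_n$ and $U_n$ have finite length, so $\cG$ and $\cU$ are killed by a power of $\m$.\\

\emph{Step 2.}
Next we control $\cB$ and the type of $\cU$. Let $W=\gr_Q(R')$, with associated sheaf $\cW$. As $Q$ is
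a reduction of $I$, we have $e(Q,R')=\mu$. By Lemma \ref{l-section}, there is a bounded $\rho$ with
$\len W_0\le\rho$ and $\reg W<\rho$. Since $W$ is a quotient of $W_0[X_1,\dots,X_d]$, we get
\begin{equation}\label{e-samuel}
\len W_n\le\rho(n+1)^{d-1}\qquad\text{and}\qquad\len(R'/Q^nR')\le\rho n^d.
\end{equation}
Moreover, $\cW$ is $\rho$-regular, and $W_n=H^0(\cW(n))$ for $n\ge\rho$. So $\len(R'/Q^nR')$ agrees with
a polynomial for $n\ge\rho$.

The inclusions $Q^{n+1}R'\subset Q^nR'$ give an exact sequence
$$
0\to\cB(1)\to\cB\to\cW\to 0.
$$
Thus $H^i(\cB(n+1))\to H^i(\cB(n))$ is surjective for $i>0$ and $n\ge\rho-i$. By Serre vanishing, $\cB$ is
$\rho$-regular.

For $n>b$ we have $\overline{I^n}=\overline{Q^n}\subset Q^{n-b}$, and hence
$$
U_n\subset Q^{n-b}R'/Q^nR'.
$$
So $\cU$ is a subsheaf of a successive extension of $\cW(-1),\dots,\cW(-b)$. By Lemma \ref{l-type}, $\cU$ is
of type $b\cdot\len W_\rho$, which is bounded. Also $\len U_n=O(n^{d-2})$, because $\dim R'=d-1$.\\

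\emph{Step 3.}
We compute the sum of the Hilbert functions of $G$ and $U$. Let $\p$ run through the primes containing
$I$ with $\dim R/\p=1$, and put $a_\p=\len R/(\p+tR)\ge 1$. There are no such primes when $I$ is
$\m$-primary.

Let $M$ be a finite module supported on $V(I)$. The number
$\len(M/tM)-\len(0:_Mt)$ is additive in short exact sequences. It equals $0$ for $M=\kappa$ and
$a_\p$ for $M=R/\p$. So it equals $\sum_\p a_\p\len M_\p$. Taking $M=R/\overline{I^n}$, we obtain
\begin{equation}\label{e-identity}
\len G_n+\len U_n=\len(R'/Q^nR')-\sum_\p a_\p\len\big(R_\p/\overline{I_\p^{\,n}}\big)
\end{equation}
for every $n\ge 1$. Compare the coefficients of $n^{d-1}$ for $n\gg 0$, using Proposition
\ref{p-exceptional} and Step 2. This gives
\begin{equation}\label{e-leading}
\sum_i d_iv_i(t)+\sum_\p a_\p\, e(I_\p)=\mu.
\end{equation}
In particular $\cG$ is of type $\mu$, and $e(I_\p)\le\mu$ for every $\p$.\\

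\emph{Step 4.}
We show that the right hand side of \eqref{e-identity} agrees with a polynomial for all $n$ beyond a
bounded number. For its first term this was seen in Step 2, and there are no other terms when $I$ is
$\m$-primary.

Otherwise fix $\p$. The ring $R_\p$ is $b$-controlled and has dimension $d-1$, which is at least two by
the assumption on the height of $I$. The ideal $I_\p$ is primary to the maximal ideal. Let $Y'$, $L'$,
$v_i'$, $d_i'$ be the objects of \ref{ss-blowups} for $I_\p$, and let $t'$ be a general element of
$\p R_\p$. Then $\hdeg(R_\p/t'R_\p)\le b$ by \ref{ss-hdeg}(1), and $v_i'(t')=v_i'(\p)\le v_i'(I)$ for all $i$.
By \eqref{e-leading} for $I_\p$, and by \eqref{e-rees},
$$
e(I_\p,R_\p/t'R_\p)=\sum d_i'v_i'(t')\le e(I_\p)\le\mu.
$$
By the primary case of the theorem, there is a bounded $m'$, independent of $\p$, such that
$H^i(Y',L'^{\,n})=0$ for $i>0$ and $n\ge m'$. Let $D'\subset Y'$ be the divisor defined by $I\cO_{Y'}$.
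For $n\ge m'$ we then have
$$
\len\big(\overline{I_\p^{\,n}}/\overline{I_\p^{\,n+1}}\big)=\chi(D',L'^{\,n}).
$$
So $\len(R_\p/\overline{I_\p^{\,n}})$ agrees with a polynomial for $n\ge m'$.\\

\emph{Step 5.}
We can now finish the proof. Let $\cF=\cG\oplus\cU$. By Steps 2 and 3, $\cF$ has bounded type. The left
hand side of \eqref{e-identity} equals $\chi(\cF(n))$ for $n\gg 0$. So the polynomial found in Step 4 is
$\chi(\cF(n))$. For every $n\ge 1$, the two sides of \eqref{e-identity} lie between $0$ and $\rho n^d$,
by \eqref{e-samuel}. Therefore
$$
0\le\chi(\cF(n))\le n^{d+1}
$$
for all $n$ beyond a bounded number. By Lemma \ref{l-mumford}, the sheaves $\cG$ and $\cU$ are
$m$-regular for some bounded $m\ge\rho+2^d$. So is $\cB$, and hence so is $\cA/t\cA$.

For $i>0$, the exact sequence
$$
H^i(\cA(m-i))\overset{t}\longrightarrow H^i(\cA(m-i))\to H^i((\cA/t\cA)(m-i))=0
$$
and Nakayama's lemma show that $H^i(\cA(m-i))=0$. Thus $\cA$ is $m$-regular.

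Finally, $A_n$ and $A_n/tA_n$ need the same number of generators. The module $B_n$ is generated by the
monomials of degree $n$ in $f_1,\dots,f_d$. So this number is at most
$$
\len G_n+\len U_n+(n+1)^{d-1}\le(\rho+2^d)n^d\le mn^d.
$$
\end{proof}

\subsection{Proofs of the boundedness theorems}
Let $f$ be singular at $x$, with $f^*H$ Cartier at $x$, and let $R=\cO_{X,x}$. Then $f$ is given near $x$
by regular functions which do not vanish on a common divisor. The base ideal $I$ that they generate has
height at least two, and $V(I)$ is the singular locus of $f$ in $\Spec R$. Over $R$, the normalised graph and its
polarisation are the $Y$ and $L$ of \ref{ss-blowups}.

\begin{proof}[Proof of Theorem \ref{t-fixed-germ}]
By Lemma \ref{l-controlled}, $R$ is $b$-controlled for some $b$. Let $t\in\m$ be general. Then $I+tR$ is
$\m$-primary, $\hdeg(R/tR)\le b$, and $e(I,R/tR)=\mu_x(f)$. So Theorem \ref{t-local} applies, for any
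reduction $Q$ with $d$ generators. Let $m_0=(b+\mu_x(f))^{C_0}$ be the number it provides.

Since $\cA$ is $m_0$-regular, $H^i(Y,L^n)=0$ for $i>0$ and $n\ge m_0$. By Lemma
\ref{l-presentation}(1), $L^n$ is very ample and $\overline{I^{n+1}}=Q\,\overline{I^n}$ for $n\ge m_0$. This
equality then holds for every reduction, as every reduction contains one with $d$ generators. By Lemma
\ref{l-presentation}(2), $A$ has a presentation with at most $d+m_0^{d+2}$ generators, in which all generators
and relations have degree at most $2m_0$. It remains to enlarge the exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-curves}]
For general $t\in\m$ we have $e(R)\le e(R/tR)\le\mu_x(f)$. By Lemma \ref{l-controlled}, we can take
$b=\max\{d,\mu_x(f)\}$ in the previous proof. Then $b+\mu_x(f)\le(2\mu_x(f))^{d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-isolated}]
Here $I$ is $\m$-primary. A general $t\in\m$ satisfies $v_i(t)=v_i(\m)$ for all $i$. So \eqref{e-leading} gives
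$$
\mu_x(f)=\sum d_iv_i(\m)=\delta_x(f).
$$
Rational singularities are normal, Cohen--Macaulay and Du Bois, so Theorem \ref{t-curves} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Failure of boundedness}

In this section the characteristic is zero. We prove Theorems \ref{t-hypotheses} and \ref{t-surfaces}.

\subsection{Maps of fibre degree two}\label{ss-double}
Let $\pi\colon E\to\PP^l$ be the double cover branched along a reduced hypersurface of degree $2g+2$. Then
$\pi_*\cO_E=\cO\oplus\cO(-g-1)$. For $n\le g$, every section of $\pi^*\cO(n)$ is therefore pulled back from
$\PP^l$, and $\pi^*\cO(n)$ is not very ample. We will realise such covers as fibres of normalised graphs.

\begin{proof}[Proof of Theorem \ref{t-hypotheses}]
\emph{Step 1.}
We construct example (1). Let $u,v,w$ be coordinates on $\A^3$, let $x$ be the origin, and put $e=2g+2$.
Define
$$
f=(u^e:u^{e-1}v:w^2-v^e)\colon\A^3\bir\PP^2,
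$$
and let $I\subset k[u,v,w]$ be its base ideal. The singular locus is the curve $u=w^2-v^e=0$. At a point
$y\ne x$ of this curve, $u$ and $w'=w^2-v^e$ are part of a system of local coordinates, and $I=(u^{e-1},w')$.
The blowup of this ideal is normal and its fibre over $y$ is a reduced line. So $\delta_y(f)=1$.\\

\emph{Step 2.}
We determine the fibre over $x$. Give $u,v,w$ the degrees $1,1,g+1$, so that the three generators of $I$
have degree $e$. Write $A=\bigoplus\overline{I^n}\tau^n$, and give $\tau$ the degree $-e$. We call the
resulting degree on $A$ the \emph{weight}. Let $X_0,X_1,X_2$ be the three generators multiplied by $\tau$.
They have weight zero, and $A$ is finite over $k[u,v,w,X_0,X_1,X_2]$. Hence all weights in $A$ are
non-negative, and the subring $\Gamma$ of elements of weight zero is finite over $k[X_0,X_1,X_2]$. Only finitely many
weights occur in $A/(u,v,w)A$, so its elements of positive weight are nilpotent. Thus $Y_x$ is irreducible, and its
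reduction is $E=\Proj\Gamma$.

The element $\omega=u^{(g+1)(e-1)}w\,\tau^{g+1}$ has weight zero and satisfies
$$
\omega^2=X_0^{e-1}X_2+X_1^e.
$$
So $\omega\in\Gamma$. The right hand side is squarefree, so the ring $k[X_0,X_1,X_2,\omega]$ is normal. Its
fraction field is $k(X_0,v/u,w/u^{g+1})$, which contains every homogeneous rational function of weight zero.
Hence this ring is $\Gamma$, and $E$ is a double cover as in \ref{ss-double}.

Every homogeneous element of $A$ of weight $j$ is the product of $u^j$ and an element of the fraction field
of $\Gamma$. So $u$ generates the ideal of $E$ at its generic point, and $Y_x$ is generically reduced. Therefore
$\delta_x(f)=2$, and $L^n|_E$ is not very ample for $n\le g$. This proves (1).\\

\emph{Step 3.}
The other two examples are cones. Let $\pi\colon E\to\PP^l$ be as in \ref{ss-double}, let $V\to E$ be a
resolution, and let $\phi\colon V\to\PP^l$ be the composition. Let $M$ be an ample and globally generated line
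bundle on $V$. Put
$$
X=\Spec\bigoplus_{a\ge 0}H^0(V,M^a),\qquad \tilde X=\Spec_V\bigoplus_{a\ge 0}M^a,
$$
and let $x\in X$ be the vertex. The morphism $X\setminus\{x\}\to V\to\PP^l$ defines a rational map $f$. Its
normalised graph is the Stein factorisation of $\tilde X\to X\times\PP^l$, that is,
$$
Y=\Spec_{\PP^l}\bigoplus_{a\ge 0}\phi_*M^a.
$$
The reduction of $Y_x$ is $\Spec_{\PP^l}\phi_*\cO_V=E$. The morphism $\tilde X\to Y$ is an isomorphism over the
open subset of $\PP^l$ where $\phi$ is finite. The fibre of $\tilde X$ over $x$ is reduced, because $M$ is
globally generated. Hence $\delta_x(f)=2$, and $L^n$ is not very ample over $x$ for $n\le g$.

For (2), take $l=1$ and $M=\phi^*\cO(1)$. Then $X$ is the surface $w^2=\beta(u,v)$, where $\beta$ is a
squarefree form of degree $2g+2$, and $f=(u:v)$.

For (3), take the surface $E$ of Step 2. It is rational, so $H^i(V,\cO_V)=0$ for $i>0$. If $M$ is sufficiently
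ample, then $H^i(V,M^a)=0$ for all $i>0$ and $a\ge 0$. So $x\in X$ is an isolated rational singularity.
\end{proof}

\begin{rem}\label{r-linear}
The bound in Theorem \ref{t-isolated} must grow at least linearly, already on $\A^3$. Let $f'$ be obtained
from the map of Step 1 by adding the coordinate $v^{e+1}$. Then $f'$ is singular only at the origin. The
element $v^{e+1}\tau$ has positive weight, so the subring of weight zero is still $\Gamma$. Hence the fibre still
contains $E$, and $L^n$ is not very ample for $n\le g$. On the other hand, the ideal $(u^e,w^2-v^e)$ has
multiplicity $2e$ on a general plane through $x$. So $\delta_x(f')=\mu_x(f')\le 4g+4$.
\end{rem}

\subsection{Maps singular along a plane}
We use three forms which are linear in two variables $z_0,z_1$, have coefficients in $k[a,b]$, and have a
minimal syzygy of large degree in $z_0,z_1$. We build a complete intersection of fixed multiplicity whose
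normalised Rees algebra needs a generator corresponding to this syzygy.

\begin{proof}[Proof of Theorem \ref{t-surfaces}]
\emph{Step 1.}
We define the maps. Fix $n$ and put $e=6n-3$. Let
$$
P=k[a,b,z_0,z_1,y_1,y_2,y_3,u]
$$
be the coordinate ring of $X=\A^8$. We grade it by giving $a,b$ degree zero and the other six variables degree
one. Put
$$
\ell_1=bz_0-az_1,\qquad\ell_2=a^ez_0,\qquad\ell_3=b^ez_0,
$$
$$
\sigma=y_1y_2y_3+(y_1-\ell_1)(y_2-\ell_2)(y_3-\ell_3),
$$
$$
q_i=y_i(y_i-\ell_i)\quad(i=1,2,3),\qquad q_4=u^3-\sigma.
$$
Define
$$
f_n=(q_1:q_2:q_3:q_4:z_0^6:z_1^6),
$$
and let $I\subset P$ be the homogeneous ideal generated by these six forms. Its zero set is the plane $\Pi$ on
which all the variables of degree one vanish. The ring $P/I$ is free over $k[a,b]$ of rank
$6^2\cdot 2^3\cdot 3=864$. This proves the first two claims.\\

\emph{Step 2.}
We bound the fibre degrees. The functions $a,b$ and the six generators of $I$ define a morphism
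$X\to\Pi\times\A^6$. It is finite by the graded Nakayama lemma, hence flat, and its degree is $864$. Let $Y_1$ be
the blowup of $\Pi\times\{0\}$ in $\Pi\times\A^6$. By flatness, the blowup $Y_0$ of $I$ is the base change of
$Y_1$ to $X$. The normalised graph $Y$ is the normalisation of $Y_0$.

Let $y\in\Pi$ be a closed point. The fibre of $Y_1$ over $(y,0)$ is $\PP^5$. Let $O$ be the local ring of $Y_1$ at
the generic point of this fibre. It is regular of dimension three, and the exceptional divisor is defined by a
regular parameter $\tau$. Let $M_0\subset M$ be the $O$-modules given by $\cO_{Y_0}\subset\cO_Y$. Then
$\delta_y(f_n)$ is at most the minimal number of generators of $M$.

The module $M_0$ is free of rank $864$, and $M$ has depth at least two because $Y$ is normal. By \ref{ss-BS},
$7$ is a Brian\c{c}on--Skoda exponent of $\cO_{X,y}$, so $\tau^7M\subset M_0$. It follows that $M/M_0$ is zero or
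Cohen--Macaulay of dimension two. It is contained in $\tau^{-7}M_0/M_0$, so its multiplicity is at most
$7\cdot 864$. The number of generators of a Cohen--Macaulay module is at most its multiplicity. Hence
$\delta_y(f_n)\le 8\cdot 864=6912$.\\

\emph{Step 3.}
We find an element of $\overline{I^n}$ of degree $6n-1$. Let
$$
D=k[a,b,z_0,z_1][y_1,y_2,y_3]/(q_1,q_2,q_3),\qquad K=k(a,b,z_0,z_1).
$$
The ring $D$ is free over $k[a,b,z_0,z_1]$, with the squarefree monomials in the $y_i$ as a basis. So it embeds in
$K^8$ by evaluation at the eight points with $y_i\in\{0,\ell_i\}$. The form $\sigma$ is non-zero at the two points
$0$ and $\ell=(\ell_1,\ell_2,\ell_3)$, and it vanishes at the other six. The form
$$
w=z_0\,\frac{(bz_0)^e-(az_1)^e}{bz_0-az_1}\,y_1+z_1^ey_2-z_0^ey_3
$$
has degree $e+1$ and vanishes at $0$ and at $\ell$. Hence $\sigma w\in(q_1,q_2,q_3)$. Put $\xi=uw$. This is a form
of degree $6n-1$, and
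$$
\xi^3=(q_4+\sigma)w^3\in(q_1,q_2,q_3,q_4).
$$

Let $\nu$ be a discrete valuation which is non-negative on $P$, and let $\gamma=\nu(I)$. Then $\nu(z_i)\ge\gamma/6$.
The definition of $q_i$ gives $\nu(y_i)\ge\gamma/6$, and then that of $q_4$ gives $\nu(u)\ge\gamma/6$. The $q_i$ have
degree at most three. So $\xi^3$ is a combination of them with homogeneous coefficients of degree at least $18n-6$,
and
$$
3\nu(\xi)\ge\gamma+(18n-6)\gamma/6=3n\gamma.
$$
Therefore $\xi\in\overline{I^n}$.\\

\emph{Step 4.}
We separate $\xi$ from the lower powers. Let
$$
\theta\colon P\to k[z_0,z_1,y_2,u]/(y_2^2,u^2)
$$
be the graded homomorphism which sends $a,b,y_1,y_3$ to zero and fixes the other variables. It factors through
$D'=P/(q_1,\dots,q_4)=D[u]/(u^3-\sigma)$, and $\theta(\xi)=z_1^ey_2u$. Let $1\le j<n$. We claim that
$\theta(\overline{I^j})$ is concentrated in degrees at least $6j$.

The ideal $\overline{I^j}$ is homogeneous. Let $\phi\in\overline{I^j}$ be a form of degree less than $6j$. Since
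$I^jD'$ is generated in degree $6j$, an equation of integral dependence shows that $\phi$ is nilpotent in $D'$. Write
its image as $\beta_0+\beta_1u+\beta_2u^2$, with $\beta_i\in D$. At the points $0$ and $\ell$ the ring
$K[u]/(u^3-\sigma)$ is reduced, so all the $\beta_i$ vanish there. At the other six points this ring is
$K[u]/(u^3)$, so $\beta_0$ vanishes there too. Hence $\beta_0=0$.

Since $\beta_1$ vanishes at $0$, we can write
$$
\beta_1=c_1y_1+c_2y_2+c_3y_3+(\text{terms involving at least two of the }y_i),
$$
with homogeneous coefficients in $k[a,b,z_0,z_1]$. Let $\bar c_i$ be the value of $c_i$ at $a=b=0$. Then
$\theta(\phi)=\bar c_2y_2u$. In the equation $\beta_1(\ell)=0$, substitute $a=\lambda z_0$ and $b=\lambda z_1$. This
sends $\ell_1,\ell_2,\ell_3$ to $0$, $\lambda^ez_0^{e+1}$, $\lambda^ez_0z_1^e$. The coefficient of $\lambda^e$ gives
$$
\bar c_2z_0^e+\bar c_3z_1^e=0.
$$
So $z_1^e$ divides $\bar c_2$. But $\bar c_2$ is a form of degree $\deg\phi-2<e$, so it is zero. Thus
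$\theta(\phi)=0$, and the claim follows.\\

\emph{Step 5.}
Suppose that $L^j$ is very ample over the origin for some $1\le j<n$. By Serre vanishing,
$(\overline{I^j})^s=\overline{I^{js}}$ at the origin for $s\gg 0$. By Step 3, the form $\xi z_0^{6(js-n)}$ belongs to
$\overline{I^{js}}$. So there is $\psi\in P$, not vanishing at the origin, such that
$$
\psi\,\xi\,z_0^{6(js-n)}\in(\overline{I^j})^s.
$$
By Step 4, the image of this element under $\theta$ is concentrated in degrees at least $6js$. However, its component
of degree $6js-1$ is
$$
\psi(0)\,z_0^{6(js-n)}z_1^ey_2u\ne 0.
$$
This contradiction proves the last claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{B} C. Birkar, \emph{Singularities of rational maps: foundations and surfaces}, arXiv:2608.16218.

\bibitem{DS} H. Dao, I. Smirnov, \emph{The multiplicity and the number of generators of an integrally closed ideal}, arXiv:1703.09427.

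\bibitem{DH} L. X. Dung, L. T. Hoa, \emph{Castelnuovo--Mumford regularity of associated graded modules and fiber cones of filtered modules}, arXiv:1103.3455.

\bibitem{Hun} C. Huneke, \emph{Uniform bounds in Noetherian rings}, Invent. Math. \textbf{107} (1992), 203--223.

\bibitem{HS} C. Huneke, I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem{Kl} S. Kleiman, \emph{Les th\'eor\`emes de finitude pour le foncteur de Picard}, SGA 6, Expos\'e XIII, Lecture Notes in Math. 225, Springer, 1971.

\bibitem{Linh} C. H. Linh, \emph{Upper bound for the Castelnuovo--Mumford regularity of associated graded modules}, Comm. Algebra \textbf{33} (2005), 1817--1831.

\bibitem{Lip} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

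\bibitem{LT} J. Lipman, B. Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem{MMRS} L. Ma, P. M. McDonald, Rebecca R.G., K. Schwede, \emph{The Brian\c{c}on--Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings}, arXiv:2510.11540.

\bibitem{Mum} D. Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Stud. 59, Princeton University Press, 1966.

\bibitem{PUV} C. Polini, B. Ulrich, W. V. Vasconcelos, \emph{Normalization of ideals and Brian\c{c}on--Skoda numbers}, arXiv:math/0508211.

\bibitem{PUVV} C. Polini, B. Ulrich, W. V. Vasconcelos, R. Villarreal, \emph{Indices of normalization of ideals}, arXiv:1006.4560.

\bibitem{RTV} M. E. Rossi, N. V. Trung, G. Valla, \emph{Castelnuovo--Mumford regularity and extended degree}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1773--1786.

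\bibitem{V} W. V. Vasconcelos, \emph{The homological degree of a module}, Trans. Amer. Math. Soc. \textbf{350} (1998), 1167--1179.

\bibitem{W} J. Watanabe, \emph{$\m$-full ideals}, Nagoya Math. J. \textbf{106} (1987), 101--111.

\end{thebibliography}

\end{document}
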